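\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\one{\mathbf 1}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\operatorname{Re}}
\numberwithin{equation}{section}

\title{Extremal functions for the non-elliptic Sobolev and Hardy--Littlewood--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 35A23, 42B37, 35L05, 11S90.}
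\footnote{\emph{Key words and phrases}: non-elliptic Sobolev inequality, inhomogeneous Strichartz estimate, prehomogeneous vector space, vanishing sequence, maximizers.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
We prove that the best constant in the Sobolev inequality $\|u\|_q\leq C\|Q(D)u\|_p$ of Strichartz and Kenig--Ruiz--Sogge is attained for every nondegenerate indefinite quadratic form $Q$ on $\R^n$, $n\geq 3$, in the whole range of exponents found by Jeong, Kwon and Lee. The same holds for the inhomogeneous Strichartz estimate for the wave equation. These results follow from an extension of Lieb's existence theorem for the Hardy--Littlewood--Sobolev inequality, in which $|x|^2$ is replaced by a quadratic form of any signature, a determinant, or another invariant of a prehomogeneous vector space. The main step is to exclude vanishing modulo the full group of affine symmetries. This is done by an inverse theorem for the level sets of the invariant, without rearrangement or bilinear restriction estimates.
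\end{abstract}

\section{Introduction}
Let $n\geq 3$, let $Q(\xi)=\pm\xi_1^2\pm\cdots\pm\xi_n^2$ be a nondegenerate quadratic form on $\R^n$ and write $D=(2\pi i)^{-1}\nabla$. The Sobolev inequality for $Q(D)$ reads
\begin{equation}\label{eq:Sob}
\|u\|_q\leq C\|Q(D)u\|_p,\qquad u\in C_c^\infty(\R^n),\qquad \frac1p-\frac1q=\frac2n.
\end{equation}
For definite $Q$ it is a case of the Hardy--Littlewood--Sobolev inequality. For the wave operator and $p=2n/(n+2)$, it was proved by Strichartz \cite{St70} as an estimate for the solution of the inhomogeneous Cauchy problem, and other exponents were obtained by Oberlin \cite{Ob} and Harmse \cite{Ha}. Kenig, Ruiz and Sogge \cite{KRS} established \eqref{eq:Sob} with $p=2n/(n+2)$ in every signature, uniformly with respect to lower order terms (see also \cite{St77}). For indefinite $Q$, Jeong, Kwon and Lee \cite[Theorem 1.1]{JKL} showed that
\begin{equation}\label{eq:JKL}
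\|u\|_q\leq C\|(Q(D)+a\cdot D+b)u\|_p,\qquad u\in W^{2,p}(\R^n),
\end{equation}
holds with $C$ independent of $a\in\C^n$ and $b\in\C$ if and only if
\begin{equation}\label{eq:range}
\frac1p-\frac1q=\frac2n,\qquad \frac{2n(n-1)}{n^2+2n-4}<p<\frac{2(n-1)}n.
\end{equation}

Is the best constant in \eqref{eq:Sob} attained? For definite $Q$ the answer is yes, by Lieb's theorem \cite{Lieb}, whose proof uses rearrangement; Lions \cite{Lions} gave a proof by concentration--compactness. In the non-elliptic case the existing results concern \emph{homogeneous} equations, that is, Fourier extension inequalities. For the wave equation, Foschi \cite{Fo} found the maximizers in two and three space dimensions. Existence and compactness theorems are due to Bulut \cite{Bu}, Fanelli, Vega and Visciglia \cite{FVV}, Ramos \cite{Ra}, and Negro, Oliveira e Silva, Stovall and Tautges \cite{NOST}. The hyperbolic paraboloid in $\R^3$ was treated by Dodson, Marzuola, Pausader and Spirn \cite{DMPS} and recently by Bruce, Oliveira e Silva and Stovall \cite{BOS}. To our knowledge, the question for \eqref{eq:Sob} has remained open for every indefinite $Q$. Rearrangement is not available, the fundamental solutions are singular along a cone, and compactness can be lost through the non-compact orthogonal group of $Q$.

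For a homogeneous polynomial $P$ of degree $\ell$ and $1/q=1/p-\ell/n$, let $\cD^p(P)$ be the closure of $C_c^\infty(\R^n)$ in the space $\{u\in L^q:P(D)u\in L^p\}$ with norm $\|u\|_q+\|P(D)u\|_p$. Our first result answers the question above.

\begin{theorem}\label{Sobolev}
Let $n\geq 3$, let $Q$ be indefinite and let $p,q$ satisfy \eqref{eq:range}.
\begin{description}
\item (i) The best constant in \eqref{eq:Sob} is attained by a non-zero $u\in\cD^p(Q)$.
\item (ii) Let $E$ be the fundamental solution of $Q(D)$ with $\widehat E=(Q\pm i0)^{-1}$ or $\widehat E={\rm p.v.}\,Q^{-1}$, or the retarded fundamental solution if $Q(D)$ is the wave operator. Then the norm of $F\mapsto E*F$ from $L^p$ to $L^q$ is attained.
\end{description}
In both cases, every normalized maximizing sequence is precompact up to translations, dilations and elements of $SO(Q)$.
\end{theorem}

We shall deduce this from a theorem on a much larger class of convolution operators.

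\begin{definition}\label{class}
Let $f$ be a real homogeneous polynomial of degree $d\geq2$ on $\R^n$, $n\geq 3$.
\begin{description}
\item (i) We call $f$ \emph{prehomogeneous} if it is irreducible over $\C$ and $\{x\in\C^n:f(x)\neq0\}$ is an orbit of a connected algebraic group $\mathbf G\subset GL_n(\C)$ which acts irreducibly on $\C^n$ and is stable under transposition and under complex conjugation.
\item (ii) Let $\Omega_j$ be the finitely many components of $\Omega=\{x\in\R^n:f(x)\neq0\}$. Let $f_j^s=|f|^s\one_{\Omega_j}$, continued meromorphically in $s$ as a tempered distribution. For $0<\lambda<n$, we denote by $\cK_\lambda$ the set of limits in $\cS'$ of the form
\begin{equation}\label{eq:kernel}
K=\lim_{s\to-\lambda/d}\ \sum_j c_j(s)f_j^s,
\end{equation}
where the $c_j$ are meromorphic near $-\lambda/d$.
\end{description}
\end{definition}

Every $Q$ as above is prehomogeneous, with $\mathbf G=\C^*SO(Q,\C)$. For $f=|x|^2$ the class $\cK_\lambda$ consists of the multiples of $|x|^{-\lambda}$. Other examples are the determinant on real, on real symmetric and on Hermitian $d\times d$ matrices, and the Pfaffian on real skew-symmetric $2d\times2d$ matrices. In these cases we use coordinates which are orthonormal for $\re\operatorname{tr}(xy^*)$.

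From now on $f$ is prehomogeneous, $K\in\cK_\lambda$ and $TF=K*F$. Let $I$ be the set of exponents $p$ for which
\begin{equation}\label{eq:HLS}
\|TF\|_q\leq C\|F\|_p,\qquad F\in\cS(\R^n),\qquad \frac1q=\frac1p-1+\frac\lambda n,\qquad 1<p<q<\infty.
\end{equation}
By the Riesz--Thorin theorem, $I$ is an interval. For $p\in I$ we extend $T$ to $L^p$ by continuity.

\begin{theorem}\label{Bounded}
The exponent $p_0=2n/(2n-\lambda)$ is an interior point of $I$.
\end{theorem}

The bound at $p_0$ itself comes from analytic interpolation, as in \cite{St77,KRS}. The point of Theorem \ref{Bounded} is that it persists off the line of duality.

Let $H$ be the identity component of $\{h\in SL_n(\R):f\circ h=f\}$. Let $\cG$ be the group of maps $g(x)=\mu hx+x_0$ with $\mu>0$, $h\in H$, $x_0\in\R^n$, and put $\det g=\mu^n$. This group acts isometrically on each $L^r$ by
\[
\pi_r(g)F=(\det g)^{-1/r}F\circ g^{-1}.
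\]
By \eqref{eq:kernel}, $K$ is $H$-invariant and homogeneous of degree $-\lambda$. Hence $T\pi_p(g)=\pi_q(g)T$.

\begin{theorem}\label{Maximizers}
Let $p$ be an interior point of $I$. Let $X$ be a closed real-linear subspace of $L^p$ which is invariant under $\pi_p(\cG)$ (for instance $X=L^p$), and suppose that
\[
M=\sup\{\|TF\|_q:F\in X,\ \|F\|_p=1\}>0.
\]
If $F_k\in X$, $\|F_k\|_p=1$ and $\|TF_k\|_q\to M$, then there are $g_k\in\cG$ such that a subsequence of $\pi_p(g_k)F_k$ converges in $L^p$. In particular, $M$ is attained.
\end{theorem}

For $f=|x|^2$ this is Lieb's existence theorem. Besides Theorem \ref{Sobolev}, it gives extremal functions for operators of higher order, among them Cayley's operator $\det(\partial/\partial x_{ij})$ and the hyperbolic operators of G\aa rding \cite{Ga}.

\begin{corollary}\label{Higher}
Let $P=Q^m$ with $1\leq m<n/2$, or let $P$ be one of the determinants or Pfaffians above, and let $\ell=\deg P$. For all $p$ in a neighborhood of $2n/(n+\ell)$ and $1/q=1/p-\ell/n$, the inequality $\|u\|_q\leq C\|P(D)u\|_p$ holds on $\cD^p(P)$ and its best constant is attained.
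\end{corollary}

We do not determine the extremal functions or the values of the constants. We also do not treat attainment in \eqref{eq:JKL} when lower order terms are present.

The proof of Theorem \ref{Maximizers} follows the concentration--compactness scheme \cite{Lions}. Splitting is excluded because $q>p$, and the difficulty is to exclude vanishing in the following sense.

\begin{definition}
For a bounded sequence $\{F_k\}\subset L^p$, let $w(\{F_k\})$ be the supremum of $\|\phi\|_p$ over all weak limits $\phi$ of subsequences of $\pi_p(g_k)^{-1}F_k$, with arbitrary $g_k\in\cG$. The sequence is called \emph{vanishing} if $w(\{F_k\})=0$.
\end{definition}

\begin{theorem}\label{Vanishing}
Let $p$ be an interior point of $I$. For every $\ep>0$ there is $c>0$ such that
\[
\limsup_{k\to\infty}\|F_k\|_p\leq2\quad\text{and}\quad w(\{F_k\})<c\qquad\text{imply}\qquad\limsup_{k\to\infty}\|TF_k\|_q\leq\ep.
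\]
In particular, $TF_k\to0$ in $L^q$ along every vanishing sequence.
\end{theorem}

For the homogeneous wave equation at the conformal exponent, the corresponding statement was obtained from bilinear restriction estimates \cite{Ra}. We argue differently. We stop the analytic interpolation slightly before the $L^1\to L^\infty$ line. The kernel there is dominated by a small negative power of $|f|$, and all oscillation can be discarded. It remains to describe the sets $A,B$ for which $|f(x-y)|$ is as small as possible on a large part of $A\times B$. We show that, after the inversion $x\mapsto\nabla f(x)/f(x)$, such a set fills a fixed proportion of a parallelepiped on which $f$ is bounded. Invariant theory then forces this parallelepiped to be comparable to an $H$-image of a ball.

The passage from nearly extremal pairs of sets to extremal functions, including the summation over level sets, goes back to Christ \cite{Ch1,Ch2}. The combination of an inflation map, B\'ezout's theorem and semistability is in the spirit of \cite{Ch1} and of Gressman \cite{Gr1,Gr2}. The extraction of profiles follows Solimini \cite{So} and G\'erard \cite{Ge}.

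Section \S2 collects the tools we need. Theorems \ref{Bounded} and \ref{Vanishing} are proved in \S3 and \S4, and the existence results in \S5. The geometric problem on pairs of sets is solved in \S6, using only \S2.

\section{Preliminaries}
We write $\kappa=n/d$, $\la F,G\ra=\int FG\,dx$, and $\B_R$ for the closed ball of radius $R$ centered at the origin. For a polynomial $P$, let $\|P\|=\sup_{[-1,1]^n}|P|$. The positive constants $c,C$ may change from line to line.

We use the following known properties of a prehomogeneous polynomial. The group $\mathbf G$ is reductive, its singular set is an irreducible hypersurface, and the invariant of the dual action is again $f$ because $\mathbf G$ is stable under transposition.

\begin{description}
\item (P1) The map $\iota=\nabla f/f$ is a smooth involution of $\Omega$, and there are $b_0,b_1>0$ with
\[
|f(\iota(x))|=b_0|f(x)|^{-1},\qquad|\det\iota'(x)|=b_1|f(x)|^{-2\kappa}.
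\]
\item (P2) There is a non-zero polynomial $b$ such that $f(\nabla)f^{s+1}=b(s)f^s$. Moreover
\[
\widehat{f_i^s}=\sum_j\gamma_{ij}(s)f_j^{-s-\kappa},
\]
where each $\gamma_{ij}$ is a finite product of factors $\Gamma(s+\alpha)$ times a finite linear combination of exponentials $e^{\beta s}$.
\item (P3) For every $N>0$ there is a compact set $\mathcal C\subset SL_n(\R)$ such that every $L\in SL_n(\R)$ with $\|f\circ L\|\leq N$ belongs to $H\mathcal C$. In particular, $\inf_{L\in SL_n(\R)}\|f\circ L\|>0$.
\end{description}

For (P1) and the polynomial $b$ see \cite[Chapter 2]{Ki}. The formula for the Fourier transform is Sato's functional equation, see \cite[Theorem 1]{SS} or \cite[Chapter 4]{Ki}.

To see (P3), note that $[\mathbf G,\mathbf G]\subset SL_n(\C)$ fixes $f$ and acts irreducibly. Thus the stabilizer of $f$ lies in no proper parabolic subgroup of $SL_n(\C)$, and the complex orbit of $f$ is closed by Kempf's criterion \cite[Corollary 5.1]{Ke}. Its $SL_n(\R)$-orbit is then closed as well \cite[Proposition 2.3]{BH}, and so it is homeomorphic to the quotient of $SL_n(\R)$ by the stabilizer. Bounded subsets of this orbit are relatively compact, and the stabilizer has finitely many components. This gives (P3).

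For $Q(x)=x\cdot Jx$ these facts are classical. We have $\iota(x)=2Jx/Q(x)$ and $b(s)=4(s+1)(s+n/2)$, and the Fourier transforms are computed in \cite{GS}. Property (P3) holds because a bounded symmetric matrix $L^TJL$ of determinant $\pm1$ has a bounded inverse.

Differentiating $f\circ h=f$ gives the first of the relations
\begin{equation}\label{eq:equiv}
\iota(hx)=h^{-T}\iota(x),\qquad h^{-T}\in H\qquad(h\in H).
\end{equation}
Together with (P1) it yields $|f\circ h^{-T}|=|f|$, and the second relation follows since $H$ is connected.

We also need the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $E\subset\R^n$ is a convex body, $S\subset E$ has positive measure and $\deg P\leq d$, then
\begin{equation}\label{eq:Remez}
\sup_E|P|\leq\left(\frac{4n|E|}{|S|}\right)^d\sup_S|P|.
\end{equation}
It follows that $|f|^{-\sigma}$ is locally integrable for $\sigma<1/d$.

\begin{lemma}\label{interpolation}
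We have $p_0\in I$. Let $0\leq a<\min\{1,\lambda\}/n$ and define $\theta\in(0,1)$ by $\lambda/n=1-\theta+\theta a$. On the line $\re s=-\kappa a$ there are functions
\begin{equation}\label{eq:Ks}
K_s=\sum_ja_j(s)|f|^s\one_{\Omega_j},\qquad|a_j(s)|\leq\frac C{1+|s|},
\end{equation}
such that, for all bounded and compactly supported $F,G$,
\begin{equation}\label{eq:threelines}
|\la TF,G\ra|\leq C(\|F\|_2\|G\|_2)^{1-\theta}\sup_{\re s=-\kappa a}|\la K_s*F,G\ra|^\theta.
\end{equation}
\end{lemma}
\begin{proof}
Let $s_0=-\lambda/d$, which is interior to the strip $\Sigma=\{-\kappa\leq\re s\leq0\}$. Iterating $f(\nabla)f_j^{s+1}=\pm b(s)f_j^s$, we see that $f_j^s$ has finitely many poles in $\Sigma$ and is bounded in $\cS'$ away from them. By (P2), the $\gamma_{ij}$ have finitely many poles in $\Sigma$ and grow at most exponentially there.

Truncating Laurent series, we may assume that the $c_j$ in \eqref{eq:kernel} are rational, with no pole other than $s_0$. Choose a polynomial $\omega$ with $\omega(s_0)=1$ which cancels all poles of the $f_j^s$ and of the $\gamma_{ij}$ in $\Sigma\setminus\{s_0\}$, and put
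\[
K_s=e^{(s-s_0)^2}\omega(s)\sum_jc_j(s)f_j^s.
\]
This family is holomorphic near $\Sigma$ and bounded in $\cS'$ on $\Sigma$, and $K_{s_0}=K$. It satisfies \eqref{eq:Ks}, since $\kappa a<\min\{1,\lambda\}/d$. In particular $\|K_s\|_\infty\leq C$ for $\re s=0$. By (P2), $\|\widehat{K_s}\|_\infty\leq C$ for $\re s=-\kappa$.

Stein's interpolation theorem \cite[Chapter V]{SW}, applied to mollifications of $K_s$, now shows that $T$ is bounded from $L^{p_0}$ to $L^{p_0'}$. For $F,G\in C_c^\infty$, \eqref{eq:threelines} is the three lines theorem for $s\mapsto\la K_s*F,G\ra$. In the general case we mollify $F$ and $G$. The left side converges by the $L^{p_0}$ bound. The supremum converges because $|K_s|\leq C|f|^{-\kappa a}\in L^1_{\rm loc}$ on the line.
\end{proof}

We write $g_k\to\infty$ if $\{g_k\}\subset\cG$ has no convergent subsequence.

\begin{lemma}\label{orthogonal}
Let $1<r<\infty$. If $g_k\to\infty$, then $\int|\pi_r(g_k)\phi||\psi|\,dx\to0$ for all $\phi\in L^r$, $\psi\in L^{r'}$. If $\phi^1,\dots,\phi^J\in L^r$ and $(g_k^i)^{-1}g_k^j\to\infty$ for $i\neq j$, then
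\begin{equation}\label{eq:orth}
\lim_{k\to\infty}\Big\|\sum_{j=1}^J\pi_r(g_k^j)\phi^j\Big\|_r^r=\sum_{j=1}^J\|\phi^j\|_r^r.
\end{equation}
\end{lemma}
\begin{proof}
By density we may assume $|\phi|,|\psi|\leq\one_{\B_R}$. The integral is then at most
\[
(\det g_k)^{-1/r}|\B_R\cap g_k(\B_R)|\leq|\B_R|\min\{(\det g_k)^{-1/r},(\det g_k)^{1/r'}\}.
\]
It suffices to consider subsequences on which $\det g_k$ converges in $(0,\infty)$. If the norm of the linear part of $g_k$ tends to infinity, its least singular value tends to zero, so $g_k(\B_R)$ lies in a slab whose width tends to zero. If the linear parts are bounded, then $|g_k(0)|\to\infty$. In both cases $|\B_R\cap g_k(\B_R)|\to0$. Finally, \eqref{eq:orth} follows from the first assertion and the inequality $\big||\sum z_j|^r-\sum|z_j|^r\big|\leq C\sum_{i\neq j}|z_i||z_j|^{r-1}$.
\end{proof}

\section{Proof of Theorem \ref{Bounded}}
Let $A,B\subset\R^n$ have finite positive measure. For $\tau>0$ put
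\[
\ep_\tau=\frac{|\{(x,y)\in A\times B:\tau\leq|f(x-y)|<2\tau\}|}{|A||B|},\qquad v_\tau=\frac{|A||B|}{\tau^{2\kappa}},
\]
and define
\begin{equation}\label{eq:delta}
\delta(A,B)=\sup_{\tau>0}\ \ep_\tau^{n+1}v_\tau.
\end{equation}
This quantity is symmetric in $A,B$ and invariant under $\cG$. The following result is proved in \S6.

\begin{proposition}\label{geometric}
\begin{description}
\item (i) We have $\delta(A,B)^{2n+1}\leq C\min\{|A|/|B|,|B|/|A|\}$. In particular, $\delta$ is bounded.
\item (ii) For every $\delta_0>0$ there is $R>0$ such that, whenever $\delta(A,B)>\delta_0$, some $g\in\cG$ satisfies $\det g=|A|$ and $|g^{-1}(A)\cap\B_R|\geq1/R$.
\end{description}
\end{proposition}

\begin{lemma}\label{restricted}
There is $\gamma>0$ such that, if $|F|\leq\one_A$ and $|G|\leq\one_B$, then
\begin{equation}\label{eq:restricted}
|\la TF,G\ra|\leq C\,\delta(A,B)^\gamma(|A||B|)^{1/p_0}.
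\end{equation}
\end{lemma}
\begin{proof}
Since $p_0\in I$, we may assume that $F$ and $G$ have compact support. Let $a=\lambda/(n(n+1))$ and $\delta=\delta(A,B)$. We have $\ep_\tau\leq\min\{1,(\delta/v_\tau)^{1/(n+1)}\}$ and $0<a/2<1/(n+1)$. Summing separately over $v_\tau\leq\delta$ and $v_\tau>\delta$, we get
\[
\int_A\int_B|f(x-y)|^{-\kappa a}dy\,dx\leq(|A||B|)^{1-\frac a2}\sum_{\tau\in2^\Z}\ep_\tau v_\tau^{\frac a2}\leq C\delta^{\frac a2}(|A||B|)^{1-\frac a2}.
\]
Insert this in \eqref{eq:threelines}. Since $\frac{1-\theta}2+\theta(1-\frac a2)=1-\frac\lambda{2n}=\frac1{p_0}$, we obtain \eqref{eq:restricted} with $\gamma=a\theta/2$.
\end{proof}

The exponents in \eqref{eq:HLS} can be parametrized by
\begin{equation}\label{eq:t}
\frac1p=\frac1{p_0}+t,\qquad\frac1{q'}=\frac1{p_0}-t.
\end{equation}
If $|t|\leq\gamma/(2n+1)$, Lemma \ref{restricted} and Proposition \ref{geometric}(i) give $|\la TF,G\ra|\leq C|A|^{1/p}|B|^{1/q'}$. Thus $T$ is of restricted weak type $(p,q)$ for all small $|t|$. Since $p<q$, the Marcinkiewicz theorem \cite[Chapter V]{SW} gives the strong type for all small $|t|$. This proves Theorem \ref{Bounded}.

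\section{Proof of Theorem \ref{Vanishing}}
Let $p$ be interior to $I$ and let $t$ be given by \eqref{eq:t}. Choose $t_-<t<t_+$ corresponding to two other points of $I$. For every sufficiently small $\eta>0$,
\begin{equation}\label{eq:min}
\min\{r^{t_-},r^{t_+},z\}\leq r^t\left(z\min\{r,r^{-1}\}\right)^\eta,\qquad r>0,\quad0\leq z\leq1.
\end{equation}
Indeed, the left side is at most $z^\nu\min\{r^{(1-\nu)t_-},r^{(1-\nu)t_+}\}$ for $0<\nu<1$, and we have $(1-\nu)t_-<t<(1-\nu)t_+$ when $\nu$ is small. Since $1/p+1/q'>1$, we can fix such an $\eta$ with $1/p+1/q'-3\eta\geq1$. Then $1/p-\eta$ and $1/q'-2\eta$ are positive.

For $\|F\|_p\leq1$, $\|G\|_{q'}\leq1$ and $i,j\in\Z$, we use the notation
\[
A_i=\{2^i\leq|F|^p<2^{i+1}\},\quad B_j=\{2^j\leq|G|^{q'}<2^{j+1}\},\quad\alpha_i=2^i|A_i|,\quad\beta_j=2^j|B_j|.
\]
Thus $\sum\alpha_i\leq1$ and $\sum\beta_j\leq1$. Null sets $A_i$, $B_j$ are omitted.

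\begin{lemma}\label{refined}
If $\|F\|_p\leq1$ and $\|G\|_{q'}\leq1$, then
\[
|\la TF,G\ra|\leq C\sup_{i,j}\left(\beta_j\,\delta(A_i,B_j)^\gamma\right)^\eta.
\]
\end{lemma}
\begin{proof}
Let $r=|A_i|/|B_j|=2^{j-i}\alpha_i/\beta_j$ and $\delta_{ij}=\delta(A_i,B_j)$. Then $\min\{r,r^{-1}\}\leq2^{-|i-j|}/(\alpha_i\beta_j)$. By the bounds at $t_\pm$, Lemma \ref{restricted} and \eqref{eq:min},
\begin{align*}
|\la T(F\one_{A_i}),G\one_{B_j}\ra|&\leq C\,2^{\frac ip+\frac j{q'}}(|A_i||B_j|)^{\frac1{p_0}}\min\{r^{t_-},r^{t_+},\delta_{ij}^\gamma\}\\
&\leq C\,2^{-\eta|i-j|}\alpha_i^{\frac1p-\eta}\beta_j^{\frac1{q'}-2\eta}(\beta_j\delta_{ij}^\gamma)^\eta\\
&\leq C\,2^{-\eta|i-j|}(\alpha_i+\beta_j)(\beta_j\delta_{ij}^\gamma)^\eta.
\end{align*}
The last step uses the choice of $\eta$ and $\alpha_i,\beta_j\leq1$. It remains to sum over $i$ and $j$.
\end{proof}

Lemma \ref{refined} only detects concentration of the modulus. To obtain a non-zero weak limit we also need local compactness.

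\begin{lemma}\label{compact}
For every $R>0$, the operator $T:L^p\to L^1(\B_R)$ is compact.
\end{lemma}
\begin{proof}
Constants may depend on $R$. Let $|G|\leq\one_{\B_R}$, let $e\in\R^n$ be small and put $G^e=G(\cdot+e)-G$. We use Lemma \ref{interpolation} with $a=0$, and we claim that
\begin{equation}\label{eq:modulus}
\int_{\B_R}|K_s(x-e-y)-K_s(x-y)|\,dx\leq C|e|^{\frac1{2d}},\qquad y\in\R^n,\quad\re s=0.
\end{equation}
Let $P(x)=f(x-y)/\sup_{\B_{R+1}}|f(\cdot-y)|$. All norms on the polynomials of degree at most $d$ are equivalent, so $|\nabla P|\leq C$ on $\B_{R+1}$ uniformly in $y$. We split $\B_R$ into two parts.

$\bullet$ \emph{Case 1:} $|P(x)|\leq|e|^{1/2}$. By \eqref{eq:Remez}, these points form a set of measure at most $C|e|^{1/(2d)}$, and the integrand is bounded.

$\bullet$ \emph{Case 2:} $|P(x)|>|e|^{1/2}$. Then $|P(x-\sigma e)/P(x)-1|\leq C|e|^{1/2}\leq1/2$ for $0\leq\sigma\leq1$. Hence $x-y$ and $x-e-y$ lie in the same $\Omega_j$. By \eqref{eq:Ks}, the integrand is at most
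\[
|a_j(s)|\,|s|\,\left|\log\frac{P(x-e)}{P(x)}\right|\leq C|e|^{1/2}.
\]

This proves \eqref{eq:modulus}. Thus $|\la K_s*F,G^e\ra|\leq C|e|^{1/(2d)}\|F\|_1$ for $\re s=0$. If $|F|\leq\one_A$, then \eqref{eq:threelines} and the bounds at $t_\pm$ give
\[
|\la TF,G^e\ra|\leq C|A|^{\frac1{p_0}}\min\{|A|^{t_-},|A|^{t_+},|e|^{\frac\theta{2d}}\}.
\]
Now let $\|F\|_p\leq1$, and apply this on each level set $A_i$. By \eqref{eq:min} and the inequality $\min\{|A_i|,|A_i|^{-1}\}\leq2^{-|i|}/\alpha_i$,
\[
|\la TF,G^e\ra|\leq C|e|^{\frac{\theta\eta}{2d}}\sum_i2^{-\eta|i|}\alpha_i^{\frac1p-\eta}\leq C|e|^{\frac{\theta\eta}{2d}}.
\]
Taking the supremum over $G$, we get $\|TF(\cdot-e)-TF\|_{L^1(\B_R)}\leq C|e|^{\theta\eta/(2d)}$. Since $R$ is arbitrary and $\|TF\|_q\leq C$, the Kolmogorov--Riesz theorem applies.
\end{proof}

We now prove Theorem \ref{Vanishing}. By homogeneity and passing to a subsequence, it is enough to show that if $\|F_k\|_p\leq1$ and $u_k=TF_k$ satisfies $\|u_k\|_q\geq\ep$ for all $k$, then $w(\{F_k\})\geq c$. Here and below the constants depend on $\ep$ but not on the sequence.

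Apply Lemma \ref{refined} to $F=F_k$ and $G=\overline{u_k}|u_k|^{q-2}/\|u_k\|_q^{q-1}$. Since $\beta_j$ and $\delta$ are bounded above, there are $i,j$, depending on $k$, with $\beta_j\geq c$ and $\delta(B_j,A_i)\geq c$. Proposition \ref{geometric}(ii) provides $R=R(\ep)$ and $g_k\in\cG$ such that
\[
\det g_k=|B_j|,\qquad|g_k^{-1}(B_j)\cap\B_R|\geq1/R.
\]
Let $\tilde F_k=\pi_p(g_k)^{-1}F_k$, so that $T\tilde F_k=|B_j|^{1/q}u_k\circ g_k$. Since $|G|^{q'}=|u_k|^q/\|u_k\|_q^q$, we have $|T\tilde F_k|^q\geq\beta_j\ep^q$ on $g_k^{-1}(B_j)$. Hence
\[
\int_{\B_R}|T\tilde F_k|\,dx\geq c.
\]
Let $\phi$ be a weak limit of a subsequence of $\tilde F_k$. By Lemma \ref{compact}, $\int_{\B_R}|T\phi|\,dx\geq c$. H\"older's inequality and \eqref{eq:HLS} then give $\|\phi\|_p\geq c$, as required.

\section{Proofs of Theorem \ref{Maximizers} and Theorem \ref{Sobolev}}
\subsection{Proof of Theorem \ref{Maximizers}}
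Let $\{F_k\}$ be as in the statement. Passing to a subsequence at each step, we construct $\phi^j\in L^p$ and $g_k^j\in\cG$ such that
\begin{equation}\label{eq:profiles}
(g_k^i)^{-1}g_k^j\to\infty\quad(i\neq j),\qquad\pi_p(g_k^j)^{-1}F_k\rightharpoonup\phi^j.
\end{equation}
Suppose this has been done for $j\leq J$, where $J\geq0$, and put
\[
W_k^J=F_k-\sum_{j=1}^J\pi_p(g_k^j)\phi^j,\qquad w_J=w(\{W_k^J\}).
\]
By \eqref{eq:profiles} and Lemma \ref{orthogonal}, $\pi_p(g_k^j)^{-1}W_k^J\rightharpoonup0$ for $j\leq J$. If $w_J=0$, we stop. Otherwise we choose a subsequence and $g_k^{J+1}\in\cG$ with
\[
\pi_p(g_k^{J+1})^{-1}W_k^J\rightharpoonup\phi^{J+1},\qquad\|\phi^{J+1}\|_p\geq w_J/2.
\]
If $(g_k^j)^{-1}g_k^{J+1}$ had a convergent subsequence for some $j\leq J$, the strong continuity of $\pi_{p'}$ would give $\phi^{J+1}=0$. So the first property in \eqref{eq:profiles} persists, and the second follows from Lemma \ref{orthogonal}. Since $X$ is invariant and weakly closed, each $\phi^j$ belongs to $X$.

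Let $m_J=\sum_{j\leq J}\|\phi^j\|_p^p$, and consider the test functions
\[
\Psi_k=\sum_{j=1}^J\pi_{p'}(g_k^j)\left(\overline{\phi^j}|\phi^j|^{p-2}\right).
\]
We have $\la F_k,\Psi_k\ra\to m_J$ by \eqref{eq:profiles}, and $\|\Psi_k\|_{p'}\to m_J^{1/p'}$ by \eqref{eq:orth}. Hence $m_J\leq1$. Using \eqref{eq:orth} again, we get $\limsup_k\|W_k^J\|_p\leq2$. Moreover, either the process stops with $w_J=0$, or $w_J\leq2\|\phi^{J+1}\|_p\to0$. By Theorem \ref{Vanishing}, $\ep_J=\limsup_k\|TW_k^J\|_q$ is zero at the last step in the first case, and tends to zero in the second.

Now \eqref{eq:orth} with $r=q$ gives
\[
M=\lim_{k\to\infty}\|TF_k\|_q\leq\Big(\sum_{j=1}^J\|T\phi^j\|_q^q\Big)^{\frac1q}+\ep_J\leq M\Big(\sum_{j=1}^J\|\phi^j\|_p^q\Big)^{\frac1q}+\ep_J.
\]
Therefore
\[
\sum_j\|\phi^j\|_p^p\leq1\leq\sum_j\|\phi^j\|_p^q.
\]
Since $q>p$, we must have $\|\phi^j\|_p=1$ for some $j$. The unit vectors $\pi_p(g_k^j)^{-1}F_k$ then converge weakly to a unit vector, hence strongly by the uniform convexity of $L^p$. This proves Theorem \ref{Maximizers}.

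\subsection{Proofs of Corollary \ref{Higher} and Theorem \ref{Sobolev}}
Write $P=f^m$, where $m=1$ for determinants and Pfaffians, so that $\ell=md<n$. We first find a fundamental solution of $P(D)$ in $\cK_{n-\ell}$. Let
\[
(f+i0)^s=\sum_{f|_{\Omega_j}>0}f_j^s+e^{i\pi s}\sum_{f|_{\Omega_j}<0}f_j^s.
\]
For large $\re s$, and hence by continuation,
\[
f\cdot(f+i0)^s=(f+i0)^{s+1},\qquad f(\nabla)(f+i0)^{s+1}=b(s)(f+i0)^s.
\]
For $f=Q$ we have $b(s)=4(s+1)(s+n/2)$. In the other cases, by the Cayley identities \cite{CSS}, $b(s)$ is a non-zero multiple of $\prod_{j=0}^{d-1}(s+1+j\nu)$. Here $\nu=1/2$ for symmetric matrices, $\nu=1$ for general and Hermitian matrices, and $\nu=2$ for the Pfaffian. So in all cases $-1$ is a simple zero of $b$, and $b(-j)\neq0$ for $2\leq j\leq m$.

The family $(f+i0)^s$ is holomorphic at $s=0$, where it equals $1$, and $f(\nabla)1=0$. The second identity therefore shows, successively, that it is holomorphic at $s=-1,\dots,-m$. Thus $(f+i0)^{-m}\in\cK_\ell$, and the first identity gives $P\cdot(f+i0)^{-m}=1$. By (P2), and because $x\mapsto-x$ permutes the $\Omega_j$, the inverse Fourier transform $K$ of $(f+i0)^{-m}$ belongs to $\cK_{n-\ell}$. The corresponding operator satisfies
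\[
TP(D)u=u,\qquad u\in C_c^\infty(\R^n).
\]

Let $p$ be interior to $I$, and let $X$ be the closure of $P(D)C_c^\infty$ in $L^p$. This space is $\cG$-invariant, since $P$ is homogeneous and $h^{-T}\in H$ for $h\in H$. By \eqref{eq:HLS}, $P(D)$ is an isomorphism of $\cD^p(P)$ onto $X$, with inverse $T$. Hence the best constant in $\|u\|_q\leq C\|P(D)u\|_p$ is the number $M$ of Theorem \ref{Maximizers}. It is attained, and maximizing sequences are precompact modulo $\cG$. Since $p_0=2n/(n+\ell)$, Corollary \ref{Higher} follows from Theorem \ref{Bounded}.

For Theorem \ref{Sobolev}, it remains to check that each kernel $E$ belongs to $\cK_{n-2}$ and that its interval $I$ contains the open interval \eqref{eq:range}. Part (i) then follows from the previous paragraph, and part (ii) from Theorem \ref{Maximizers} with $X=L^p$.

$\bullet$ \emph{Case 1:} $\widehat E=(Q+i0)^{-1}$. We have seen that $E\in\cK_{n-2}$. Let $\widehat F\in C_c^\infty(\R^n\setminus\{0\})$ and apply \eqref{eq:JKL} to $u=(Q(D)+i\ep)^{-1}F$. Since $\nabla Q\neq0$ away from the origin, $(Q+i\ep)^{-1}\to(Q+i0)^{-1}$ as distributions on $\R^n\setminus\{0\}$ when $\ep\downarrow0$. We obtain $\|E*F\|_q\leq C\|F\|_p$. Such $F$ are dense in $L^p\cap L^{p_0}$, so $p\in I$. The case of $(Q-i0)^{-1}$ is the same, and ${\rm p.v.}\,Q^{-1}$ is the mean of the two.

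$\bullet$ \emph{Case 2:} $Q=\pm(\xi_1^2-\xi_2^2-\cdots-\xi_n^2)$ and $E$ is the retarded fundamental solution. By the construction of M. Riesz \cite{Ri}, $E$ is the value at $s=1-n/2$ of $c(s)|Q|^s\one_{\Omega_+}$, where $\Omega_+$ is the open forward cone and $c$ is entire. Thus $E\in\cK_{n-2}$. For $F\in\cS$ and $\ep>0$, the Schwartz function $u=(e^{-2\pi\ep x_1}E)*F$ solves $Q(D_1-i\ep,D_2,\dots,D_n)u=F$. We apply \eqref{eq:JKL} and let $\ep\downarrow0$ to get $p\in I$.

This completes the proof of Theorem \ref{Sobolev}.

\section{An auxiliary geometric problem}
In this section we prove Proposition \ref{geometric}. Fix $\tau$ with $\ep_\tau>0$. After dilating $A$ and $B$ we may assume $\tau=1$. Write
\[
\ep=\ep_1,\qquad\rho=\ep^{n+1}|A||B|,\qquad A_y=\{x\in A:1\leq|f(x-y)|<2\},
\]
so that $\int_B|A_y|\,dy=\ep|A||B|$. By \eqref{eq:delta}, it suffices to prove both assertions with $\rho$ in place of $\delta(A,B)$.

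\begin{lemma}\label{box}
There are $y\in B$, a set $A'\subset A_y$ and a parallelepiped $E$ centered at the origin such that
\[
|A'|\geq c\,\ep|A|,\qquad\iota(A'-y)\subset E,\qquad|E|\leq\frac C{\ep^n|B|}.
\]
\end{lemma}
\begin{proof}
For $x_1,\dots,x_n\in A$, consider the polynomial map
\[
\Phi(y)=(f(x_1-y),\dots,f(x_n-y)).
\]
By B\'ezout's theorem, each point has at most $d^n$ preimages at which $\det\Phi'\neq0$. The area formula gives
\[
\int_{\Phi^{-1}([-2,2]^n)}|\det\Phi'(y)|\,dy\leq(4d)^n.
\]
If all $x_i$ belong to $A_y$, then $\Phi(y)\in[-2,2]^n$ and
\[
|\det\Phi'(y)|\geq|\det(\iota(x_1-y),\dots,\iota(x_n-y))|.
\]
Let $\Delta(y)$ be the mean value of the right side over $(x_1,\dots,x_n)\in A_y^n$. Integrating over $A^n$, we obtain
\[
\int_B|A_y|^n\Delta(y)\,dy\leq(4d)^n|A|^n.
\]
The set $B'=\{y\in B:|A_y|\geq\ep|A|/2\}$ satisfies $\int_{B'}|A_y|\,dy\geq\ep|A||B|/2$, and hence $\int_{B'}|A_y|^ndy\geq(\ep|A|/2)^n|B|$. So we can fix $y\in B'$ with
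\[
\Delta(y)\leq\frac{(8d)^n}{\ep^n|B|}.
\]

Now let $x_0,\dots,x_n$ be independent and uniformly distributed in $A_y$, and put $z_i=\iota(x_i-y)$. Almost surely, any $n$ of these vectors are linearly independent. By symmetry, with probability at least $1/(n+1)$, the determinant $\det(z_1,\dots,z_n)$ has the largest modulus among the $n+1$ determinants obtained by omitting one vector. In that event, Cramer's rule shows that $z_0$ belongs to
\[
E=\Big\{\sum_{i=1}^n\sigma_iz_i:|\sigma_i|\leq1\Big\}.
\]
By Markov's inequality, $|\det(z_1,\dots,z_n)|>2(n+1)\Delta(y)$ with probability at most $1/(2n+2)$. By Fubini's theorem, we can therefore fix linearly independent $z_1,\dots,z_n$ such that $|E|\leq2^{n+1}(n+1)\Delta(y)$ and such that the set $A'=\{x\in A_y:\iota(x-y)\in E\}$ has measure at least $|A_y|/(2n+2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geometric}]
Let $y,A',E$ be given by Lemma \ref{box}, and let $S=\iota(A'-y)$. By (P1),
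\begin{equation}\label{eq:S}
\frac{b_0}2\leq|f|\leq b_0\ \text{ on }S,\qquad|E|\geq|S|\geq c\,\ep|A|,\qquad\frac{|S|}{|E|}\geq c\rho.
\end{equation}
Write $E=\mu L([-1,1]^n)$ with $L\in SL_n(\R)$ and $(2\mu)^n=|E|$. The Remez inequality \eqref{eq:Remez} gives
\begin{equation}\label{eq:fL}
\mu^d\|f\circ L\|=\sup_E|f|\leq C\rho^{-d}.
\end{equation}
By (P3) we have $\|f\circ L\|\geq c$, so $\mu\leq C/\rho$. Together with \eqref{eq:S}, this proves the first of the inequalities
\begin{equation}\label{eq:AB}
\ep|A|\leq C\rho^{-n},\qquad\ep|B|\leq C\rho^{-n}.
\end{equation}
The second follows by exchanging $A$ and $B$, which changes neither $\ep$ nor $\rho$. Since $\ep\leq1$,
\[
\frac{|A|}{|B|}=\frac{\ep^{n+1}|A|^2}\rho\leq C\rho^{-2n-1},
\]
and the same bound holds for $|B|/|A|$. This proves (i).

To prove (ii), suppose that $\rho>\delta_0$, and allow the constants to depend on $\delta_0$. By \eqref{eq:AB},
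\[
\delta_0<\ep^{n-1}(\ep|A|)(\ep|B|)\leq C\ep^{n-1},
\]
so $\ep\geq c$. Then \eqref{eq:AB} gives $|A|,|B|\leq C$. As $|A||B|\geq\rho$, we also have $|A|\geq c$. Now \eqref{eq:S} gives $\mu\geq c$, and hence $\|f\circ L\|\leq C$ by \eqref{eq:fL}. By (P3) and the bound $\mu\leq C$, there is $h\in H$ with $E\subset h(\B_C)$. Consequently
\[
h^{-1}S\subset\{z\in\B_C:|f(z)|\geq b_0/2\}.
\]
The set on the right is a compact subset of $\Omega$, so $\iota$ is bounded on it. Since $\iota$ is an involution, \eqref{eq:equiv} yields
\[
A'-y=\iota(S)=h^{-T}\iota(h^{-1}S)\subset h^{-T}(\B_{C'}).
\]
The map $g(x)=y+|A|^{1/n}h^{-T}x$ belongs to $\cG$ and satisfies $\det g=|A|$. The set $g^{-1}(A')\subset g^{-1}(A)$ has measure $|A'|/|A|\geq c$, and it lies in the ball about the origin of radius $C'|A|^{-1/n}\leq C$. This proves (ii).
\end{proof}

\end{document}
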